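\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The intersection product in matroidal fans via a single circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shaw's theorem that the recursive intersection product of tropical cycles in a matroidal fan $V\subset\R^n$ is independent of all choices and has the expected properties. By following where the maximum of the coordinates is attained on one circuit, we show that every cycle in $V$ is the stable intersection of $V$ with a cycle of $\R^n$. The product and its properties are then inherited from $\R^n$, and the recursion becomes an identity.
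\end{abstract}

\maketitle

\section{Introduction}

Any two tropical cycles in $\R^n$ have a \emph{stable intersection}, which is again a cycle and not merely a class \cite{Mik}, \cite{AR}. Smooth tropical spaces, however, are modelled on Bergman fans of matroids, or \emph{matroidal fans}. A cycle in such a fan may be rigid, so the displacements used in $\R^n$ are not available.

Shaw \cite{Shaw} constructed a product in every matroidal fan $V$, extending work of Allermann \cite{All}. The construction presents $V$ as a tropical modification $\delta:V\to V'$ with divisor $D$, and expresses a product in $V$ through products in $V'$ and $D\times\R$. The main theorem of \cite{Shaw} (Theorem 3.11) says that the result does not depend on the modifications chosen along the way. The product is commutative, distributive, associative and compatible with divisors. It is supported on the skeleton of the intersection of the expected dimension, and it is the stable intersection inside the facets of $V$ (Proposition 3.9, Corollary 3.12 and Proposition 3.13 there). We reprove all of these statements. The matroid is any loopless matroid, and the cycles have integer weights and need not be fans or effective.

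Two other constructions of the product are known. Fran\c{c}ois and Rau \cite{FR} cut out the diagonal of $V\times V$ by rational functions coming from a chain of matroid quotients. They then use local irreducibility to control supports, a degree argument to show that $V$ is the unit, and a descent modulo the lineality space. The comparison with Shaw's recursion is a further theorem. Gross and Shokrieh \cite{GS} point out that the product can be defined from their duality between cycles and cocycles, which rests on Poincar\'e duality for Chow rings of matroids and on toric weak factorisation.

The proof below needs none of these tools. We show directly that every cycle $A$ in $V$ is a stable intersection $X\cdot V$ for some cycle $X$ of $\R^n$. The product of $A$ and $B$ is then $X\cdot B$, and its algebraic properties take one line each. To find $X$, fix a circuit $C$ of the matroid. On $V$, the largest of the coordinates indexed by $C$ occurs at least twice. Subtracting from a cycle the pullback of its projection along $i\in C$ removes $i$ from the list of indices needed to see this maximum twice. When only one index is left, the remaining cycle must be empty. Thus $A$ is a sum of pullbacks from smaller matroids, and induction applies.

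Several ideas used here are not new. Esterov \cite{Est} observed that subvarieties of a tropical manifold are locally cut out by ambient ones, and that the product is therefore induced from the ambient space. Fran\c{c}ois \cite{Fra} showed that subcycles of matroidal fans are cut out by cocycles. These two results, obtained after the product had been constructed, are the closest to Theorem \ref{lifting}. Subtracting the pullback of a projection is Shaw's device, as is the downward translation in the proof of Theorem \ref{main}. Iterating the subtraction over the non-coloops is, to our recollection, also the method of \cite{Fra}, where the intersection theory of \cite{FR} is available. Our contribution is Lemma \ref{circuit}, which shows from supports alone that the iteration ends. Since it requires no product on $V$, it can be used to construct one.

Section \ref{prelim} lists the facts about $\R^n$ that we use, and proves the relation between deletion and modification. Section \ref{inter} contains the circuit lemma, the product, and the proof of Shaw's theorem. No result of \cite{Shaw}, \cite{FR}, \cite{Est}, \cite{Fra} or \cite{GS} is used.

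\section{Preliminaries}\label{prelim}

\subsection{Tropical cycles in $\R^n$}

A \textbf{cycle} is a finite, pure dimensional, balanced rational polyhedral complex with integer weights, taken up to refinement and removal of facets of weight zero. We write $|A|$ for the support of $A$ and $\tau_vA$ for its translate by $v\in\R^n$. The graded group of cycles with support in $|V|$ is denoted $Z(V)$. Two cycles \textbf{agree on} an open set if the support of their difference avoids that set. A \textbf{rational function} $g$ is a difference of tropical Laurent polynomials. Its divisor $\dv_A(g)$ on a cycle $A$ depends only on the restriction of $g$ to $|A|$, and vanishes where this restriction is locally integer affine \cite{AR}.

The stable intersection $X\cdot Y$ is given by the displacement rule \cite{FS}, \cite{Mik}. One translates $Y$ by a small generic vector, weights each transverse intersection of facets by the product of their weights and the lattice index, and lets the vector tend to zero. It has the following standard properties.

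\begin{enumerate}
\item[(S1)] $Z(\R^n)$ is a commutative, associative ring with unit $\R^n$, graded by codimension. The product commutes with translations and with $GL_n(\Z)$.
\item[(S2)] $|X\cdot Y|\subset|X|\cap|Y|$. Hence if $Y$ and $Y'$ agree on an open set, so do $X\cdot Y$ and $X\cdot Y'$.
\item[(S3)] $(X\times X')\cdot(Y\times Y')=(X\cdot Y)\times(X'\cdot Y')$.
\item[(S4)] $X\cdot\dv_Y(g)=\dv_{X\cdot Y}(g)$ for every rational function $g$.
\item[(S5)] If $v\in\R^n$ and $X\cdot\tau_{\epsilon v}Y=0$ for all $\epsilon>0$, then $X\cdot Y=0$.
\end{enumerate}

For (S1) and (S4) see \cite[Section 9]{AR}, together with \cite{Katz} or \cite[Section 2]{JY} for the agreement of the two definitions. The other properties are read off from the displacement rule. We spell this out for (S5), since $v$ need not be generic. Suppose that $X\cdot Y$ has a facet of weight $w\neq0$. Near a general point of this facet, and modulo its direction, $X$ and $Y$ are fans $\bar X$ and $\bar Y$ of complementary dimensions. The total weight of $\bar X\cdot\tau_u\bar Y$ is $w$ for every generic $u$. Taking $u$ close to the image $\bar v$ of $v$ shows that $\bar X\cdot\tau_{\bar v}\bar Y$ also has total weight $w$. After rescaling, $X\cdot\tau_{\epsilon v}Y\neq0$ for small $\epsilon>0$.

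\subsection{Modifications and divisors}

Write points of $\R^n=\R^{n-1}\times\R$ as $(z,t)$, let $\delta(z,t)=z$, and let $f$ be a rational function on $\R^{n-1}$. Given a cycle $A'$ in $\R^{n-1}$, take the graph of $f$ over $A'$, with the weights of $A'$, and attach a facet in the direction of decreasing $t$ to each face of codimension one. Exactly one choice of weights on the new facets makes the result balanced, and these weights define $\dv_{A'}(f)$, see \cite{Mik}, \cite[Section 3]{AR}. The resulting cycle $\delta^*A'$ is the \textbf{modification}, or \textbf{pullback}, of $A'$ along $f$. Equivalently,
\[
\delta^*A'=\dv_{A'\times\R}(\max\{t,f\}).
\]
Indeed, $\max\{t,f\}$ is linear above the graph, equals $f$ below it, and its slope in $t$ jumps by one across it. So (S3) and (S4) give, for every cycle $X$ in $\R^{n-1}$,
\begin{equation}\label{pull}
\delta^*(X\cdot A')=(X\times\R)\cdot\delta^*A'.
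\end{equation}

The \textbf{pushforward} $\delta_*A$ of a cycle $A$ in $\R^n$ is the sum of the images of the facets on which $\delta$ is injective, each weight being multiplied by a lattice index. It is a cycle supported in $\delta(|A|)$ \cite{AR}, and $\delta_*\delta^*A'=A'$ by construction. Following \cite{Shaw}, put
\[
\Delta_A=\delta^*\delta_*A-A,\qquad D_A=\dv_{\delta_*A}(f)\times\R .
\]
Then $\delta(|\Delta_A|)\subset\delta(|A|)$ and $\delta_*\Delta_A=0$. An injective map neither collapses facets nor cancels them, so for every open set $U\subset\R^{n-1}$,
\begin{equation}\label{inj}
\text{if $\delta$ is injective on $|\Delta_A|\cap\delta^{-1}(U)$, then this set is empty.}
\end{equation}

\subsection{Bergman fans and modifications}

Let $M$ be a matroid on $E=\{0,\dots,n\}$, and set $x_0=0$ for $x\in\R^n$. The Bergman fan $V(M)$ consists of those $x$ for which $\{e\in E: x_e\le c\}$ is a flat for every $c\in\R$. A set is a flat exactly when no circuit has just one element outside it. Hence $x\in|V(M)|$ if and only if
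\[
\max_{e\in C}x_e\quad\text{is attained at least twice, for every circuit $C$.}
\]
For loopless $M$, this set with all weights one is a cycle of dimension $\operatorname{rank}(M)-1$, see \cite{AK} and \cite[Chapter 4]{MS}. These cycles are the \textbf{matroidal fans}. If $M$ has a loop, then $V(M)=0$. Renumbering $E$ changes $V(M)$ by an element of $GL_n(\Z)$, so any element can play the role of $0$.

The next statement is due to Shaw. We include a direct proof, which also provides the formula for $f$ that we need.

\begin{lemma}\label{modification}
Let $M$ be loopless and let $i\neq0$ be an element which is not a coloop. Let $\delta$ forget the coordinate $t=x_i$, and put
\[
V=V(M),\qquad V'=V(M\backslash i),\qquad D=V(M/i),\qquad f(z)=\min_{C\ni i}\ \max_{e\in C\setminus i}z_e,
\]
the minimum being over circuits. Then $V=\delta^*V'$ is the modification along $f$, and $\dv_{V'}(f)=D$. In particular,
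\begin{equation}\label{fibres}
|V|=\{(z,f(z)): z\in|V'|\}\ \cup\ \{(z,t): z\in|D|,\ t<f(z)\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F_c=\{e\neq i: z_e\le c\}$. The point $(z,t)$ lies in $|V|$ exactly when $F_c$ is a flat of $M$ for $c<t$ and $F_c\cup i$ is a flat of $M$ for $c\ge t$. Either condition makes $F_c$ a flat of $M\backslash i$. As also $|D|\subset|V'|$, we may assume that $z\in|V'|$. The closure of $F_c$ in $M$ is then $F_c$ for $c<f(z)$, and $F_c\cup i$ for $c\geq f(z)$. So $(z,t)\in|V|$ if and only if $t\le f(z)$ and $F_c\cup i$ is a flat for all $t\le c<f(z)$.

This holds for $t=f(z)$. If it holds for some $t<f(z)$, then $F_c\cup i$ is a flat for $c<t$ as well. Otherwise its closure, which lies in $F_t\cup i$, would contain some $e\in F_t\setminus F_c$, and the exchange axiom would give $i\in\cl(F_c\cup e)\subset F_t$. For $t<f(z)$ the condition therefore says that every $F_c\cup i$ is a flat, that is, $z\in|D|$. This proves \eqref{fibres}. Since $V$ is balanced with all weights one, the other assertions follow from the uniqueness of the weights on the attached facets.
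\end{proof}

We call $\delta:V\to V'$ the \textbf{contraction along $i$}. Up to renumbering, these maps are all of the elementary open matroidal modifications of \cite{Shaw}. Indeed, such a modification forgets a coordinate, this coordinate is not a coloop because no fibre is a line, and the function on $|V'|$ is determined by the top points of the fibres. If $D\ne0$, then $D\times\R$ is also matroidal. Its matroid is $M/i$ with $i$ added back as a coloop.

\section{Intersections in matroidal fans}\label{inter}

\begin{definition}
Let $V$ be a cycle in $\R^n$. A \textbf{lift} of $A\in Z(V)$ is an element $X\in Z(\R^n)$ with $X\cdot V=A$. We say that $V$ has the \textbf{lifting property} if every $A\in Z(V)$ has a lift.
\end{definition}

By the grading, a lift of a cycle $A$ can be taken of codimension $\dim V-\dim A$, and we always do so. The following example shows how lifts will be found.

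\begin{example}
Let $V\subset\R^3$ be the standard tropical plane, whose only circuit is $\{0,1,2,3\}$. Write $[u]$ for the ray through $u$ with weight one. Consider the rigid line $A=[1,1,0]+[-1,-1,0]$. For the contraction along $3$, the cycle $\delta^*\delta_*A$ is the divisor of $\max\{x_1,x_2\}$ on $V$, and
\[
\Delta_A=[1,1,1]+[0,0,-1]-[1,1,0].
\]
On $\Delta_A$ the largest coordinate is always $x_1=x_2$. For the contraction along $2$, this cycle is therefore the pullback of its own pushforward, which is the divisor of $\max\{0,x_1,x_3\}-\max\{0,x_3\}$ on $\R^2$. So $A$ has the lift $\dv_{\R^3}(g)$, where
\[
g=\max\{x_1,x_2\}-\max\{0,x_1,x_3\}+\max\{0,x_3\}.
\]
The product of $A$ with a curve $B$ will be $\dv_B(g)$. If $B$ has rays $(0,1,1)$, $(1-d,-d,0)$ and $(d-1,d-1,-1)$, with $d\geq1$, this is the origin with weight $1+(1-d)+0=2-d$, as in \cite[Example 3.2]{Shaw}.
\end{example}

Let $V=V(M)$ be a matroidal fan and fix a circuit $C$ of $M$. For $S\subset C$ put
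\[
P_S=\Bigl\{x\in\R^n:\ \max_{e\in C}x_e\text{ is attained by at least two elements of }S\Bigr\}.
\]
Thus $|V|\subset P_C$, while $P_S$ is empty if $S$ has a single element.

\begin{lemma}\label{circuit}
Let $i\in S\subset C$ with $i\ne0$, and let $\delta$ be the contraction along $i$. If $|A|\subset|V|\cap P_S$, then $|\Delta_A|\subset P_{S\setminus i}$.
\end{lemma}

\begin{proof}
Both $A$ and $\delta^*\delta_*A$ lie on or below the graph of $f$. By the formula for $f$, every point $x$ of either cycle satisfies
\begin{equation}\label{squeeze}
x_i\le f(\delta x)\le\max_{e\in C\setminus i}x_e=\max_{e\in C}x_e .
\end{equation}
Let $x\in|\Delta_A|$. Some point of $|A|\subset P_S$ has the same projection as $x$, and by \eqref{squeeze} it has the same maximum on $C$. So $\max_{e\in C}x_e$ is attained at some $k\in S\setminus i$. Suppose that there is only one such $k$. Then $\delta x$ lies in the open set
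\[
U=\{z\in\R^{n-1}: z_k>z_l\text{ for all }l\in S\setminus\{i,k\}\}.
\]
For a point $y\in|A|$ over $U$, the only elements of $S$ which can attain $\max_{e\in C}y_e$ are $i$ and $k$. Since $y\in P_S$, both do, and \eqref{squeeze} gives
\[
y_i=f(\delta y)=y_k .
\]
Thus, over $U$, the cycle $A$ lies in the hyperplane $\{x_i=x_k\}$, and $f$ restricts to the linear function $z_k$ on $|\delta_*A|$. It follows that $\delta^*\delta_*A$ has no attached facets over $U$ and lies there in the same hyperplane. As $\delta$ is injective on this hyperplane, \eqref{inj} shows that $\Delta_A$ has no point over $U$. This contradicts $\delta x\in U$.
\end{proof}

\begin{theorem}\label{lifting}
Every matroidal fan $V=V(M)\subset\R^n$ has the lifting property.
\end{theorem}

\begin{proof}
We use induction on $n$. If $M$ has no circuit, then $V=\R^n$ and there is nothing to prove. Otherwise, let $A\in Z(V)$ and let $\delta:V\to V'$ be any contraction. By induction $\delta_*A=X\cdot V'$ for some $X$, so \eqref{pull} and Lemma \ref{modification} give
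\begin{equation}\label{pulllift}
\delta^*\delta_*A=(X\times\R)\cdot V .
\end{equation}
Hence $\Delta_A\in Z(V)$, and $A$ has a lift as soon as $\Delta_A$ has one.

Choose a circuit $C=\{i_0,i_1,\dots,i_s\}$, numbered so that $i_1,\dots,i_s\neq0$. Replace $A$ by $\Delta_A$ repeatedly, using the contractions of $V$ along $i_1,\dots,i_s$ in turn. The first cycle lies in $P_C$, so by Lemma \ref{circuit} the last one lies in $P_{\{i_0\}}=\emptyset$. It is therefore zero and has a lift.
\end{proof}

\begin{definition}\label{product}
Let $V$ have the lifting property, and let $A,B\in Z(V)$ have lifts $X,Y$. Put
\[
A*_VB=X\cdot Y\cdot V=X\cdot B=Y\cdot A .
\]
\end{definition}

The last two expressions show that the result depends on neither $Y$ nor $X$. For $V=\R^n$ it is the stable intersection.

\begin{proposition}\label{properties}
Let $V$ have the lifting property and let $A,B$ be cycles in $V$.
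\begin{enumerate}
\item $A*_VB$ is a cycle of dimension $m=\dim A+\dim B-\dim V$, supported in $|A|\cap|B|$.
\item The product $*_V$ is commutative, distributive and associative, with unit $V$.
\item $A*_V\dv_V(g)=\dv_A(g)$ for every rational function $g$.
\item Let $W$ also have the lifting property, and let $A',B'\in Z(W)$. If $V,A,B$ agree on an open set $U$ with $W,A',B'$ respectively, then $A*_VB$ and $A'*_WB'$ agree on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X,Y$ be lifts of $A,B$. Part (1) follows from (S1) and (S2). Part (2) follows from (S1), because $X\mapsto X\cdot V$ is an additive surjection $Z(\R^n)\to Z(V)$ which carries stable intersection to $*_V$. Part (3) is the identity $X\cdot\dv_V(g)=\dv_{X\cdot V}(g)$ of (S4). For (4), write $B'=Y'\cdot W$. By (S2), on $U$ we have
\[
X\cdot B=X\cdot B'=X\cdot Y'\cdot W=X\cdot Y'\cdot V=Y'\cdot A=Y'\cdot A'.\qedhere
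\]
\end{proof}

Shaw's product \cite[Definition 3.6]{Shaw} is obtained by choosing a contraction, applying formula \eqref{recursion} below, and continuing in $V'$ and $D\times\R$ until only stable intersections remain.

\begin{theorem}\label{main}
Let $\delta:V\to V'$ be a contraction of matroidal fans with divisor $D$, and put $W=D\times\R$. For all cycles $A,B$ in $V$, the cycles $\Delta_A,\Delta_B,D_A,D_B$ lie in $W$, and
\begin{equation}\label{recursion}
A*_VB=\delta^*(\delta_*A*_{V'}\delta_*B)+\Delta_A*_W\Delta_B-\Delta_A*_WD_B-D_A*_W\Delta_B .
\end{equation}
Consequently Shaw's product equals $A*_VB$ for every choice of contractions. In particular, it is independent of these choices.
\end{theorem}

\begin{proof}
Write $\delta_*A=X\cdot V'$ and $\tilde X=X\times\R$. By \eqref{pulllift}, (S3) and (S4),
\begin{equation}\label{both}
\delta^*\delta_*A=\tilde X\cdot V,\qquad D_A=(X\cdot D)\times\R=\tilde X\cdot W .
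\end{equation}
In particular $\Delta_A\in Z(V)$ and $D_A\in Z(W)$. By \eqref{fibres}, $\delta$ is injective on $|V|$ over the complement of $|D|$, so \eqref{inj} gives
\begin{equation}\label{under}
|\Delta_A|\subset\{(z,t):z\in|D|,\ t\le f(z)\}=|V|\cap|W| .
\end{equation}
The same statements hold for $B$. If $D=0$, then $W$ and the four cycles in it are zero.

Now expand $A*_VB=(\delta^*\delta_*A-\Delta_A)*_V(\delta^*\delta_*B-\Delta_B)$. By \eqref{both} and \eqref{pull},
\begin{align*}
\delta^*\delta_*A*_V\delta^*\delta_*B&=\tilde X\cdot\delta^*\delta_*B=\delta^*(X\cdot\delta_*B)=\delta^*(\delta_*A*_{V'}\delta_*B),\\
\delta^*\delta_*A*_V\Delta_B&=\tilde X\cdot\Delta_B=D_A*_W\Delta_B ,
\end{align*}
and symmetrically $\Delta_A*_V\delta^*\delta_*B=\Delta_A*_WD_B$.

It remains to show that $\Delta_A*_V\Delta_B=\Delta_A*_W\Delta_B$. Write $\Delta_A=X_V\cdot V=X_W\cdot W$. For $\epsilon>0$, let $Q_\epsilon$ be the translate of $\Delta_B$ by $-\epsilon$ in the coordinate $t$. By \eqref{under}, $Q_\epsilon$ is a cycle in both $V$ and $W$, and it lies in the open set $\{t<f(z)\}$, on which $V$ and $W$ agree. By parts (1) and (4) of Proposition \ref{properties}, the cycles $\Delta_A*_VQ_\epsilon$ and $\Delta_A*_WQ_\epsilon$ are supported in this open set and agree on it. Hence $(X_V-X_W)\cdot Q_\epsilon=0$ for all $\epsilon>0$, and (S5) gives $X_V\cdot\Delta_B=X_W\cdot\Delta_B$. This proves \eqref{recursion}.

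The matroids of $V'$ and of $W$, if $W\neq0$, have fewer non-coloops than the matroid of $V$. When all elements are coloops, both products are the stable intersection. The last assertion follows by induction on the number of non-coloops.
\end{proof}

The two remaining properties of Shaw's product follow from locality. The first needs no transversality assumption.

\begin{corollary}
Let $F$ be an open facet of a matroidal fan $V$, with linear span $L$, and let $A,B$ be cycles in $V$. On $F$, the product $A*_VB$ is the stable intersection of $A$ and $B$ computed in $L$.
\end{corollary}

\begin{proof}
Choose a splitting $\R^n=L\times L'$ defined over $\Z$. By (S3), a cycle $Q$ in $L$ has the lift $Q\times L'$, and $*_L$ is the stable intersection in $L$. Take an open set $U$ with $U\cap|V|=U\cap L=F$. If $X,Y$ are lifts of $A,B$ for $V$, then $X\cdot L$ and $Y\cdot L$ are cycles in $L$ which agree with $A$ and $B$ on $U$. Now apply Proposition \ref{properties}(4).
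\end{proof}

\begin{proposition}
Let $A,B$ be cycles in a matroidal fan $V$, and let $m=\dim A+\dim B-\dim V$. Fix any polyhedral structures on $A$, $B$ and $V$, and give $A\cap B$ their common refinement. Then $A*_VB$ is supported on the $m$-skeleton $(A\cap B)^{(m)}$.
\end{proposition}

\begin{proof}
Let $p\in|A*_VB|\subset|A|\cap|B|$. Let $\rho$ be the intersection of the faces of $A$, $B$ and $V$ which contain $p$ in their relative interiors. There is a neighbourhood $U$ of $p$ on which $V,A,B$ agree with $\tau_vV,\tau_vA,\tau_vB$, for all small $v$ parallel to $\rho$. By (S1), $\tau_vV$ has the lifting property, and the product of $\tau_vA$ and $\tau_vB$ in it is $\tau_v(A*_VB)$. By Proposition \ref{properties}(4), this agrees with $A*_VB$ on $U$. So $p+v\in|A*_VB|$ for all small $v$ parallel to $\rho$, and therefore $\dim\rho\le m$.
\end{proof}

\end{document}
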